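\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{float}

\newcommand\bbox{\hfill\rule{4pt}{8pt}\bigbreak}
\def\dd{\hbox{-}}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}

\title{A short proof of the structure theorem for uncluttered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\em uncluttered} if neither it nor its complement has an induced fork, the five-vertex tree with exactly
three leaves. Chudnovsky, Cook and Seymour showed how to build all such graphs from line graphs of triangle-free graphs
and their complements. We give a short, self-contained proof of their theorem.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple, and a graph {\em contains} another if it has an induced subgraph isomorphic to it.
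The {\em fork} $p\dd q\dd r\dd\{x,y\}$ is the five-vertex graph with edges $pq,qr,rx,ry$, and the {\em antifork}
$p\dd q\dd\{x,y\}\dd r$ is the five-vertex graph with edges $pq,qx,qy,xy,xr,yr$. Each is isomorphic to the complement of
the other. (See figure \ref{fig:fork}.)

\begin{figure}[H]
\centering
\begin{tikzpicture}[dot/.style={circle,fill=black,inner sep=1.6pt}]
\node[dot,label=below:$p$] (p) at (0,0) {};
\node[dot,label=below:$q$] (q) at (1,0) {};
\node[dot,label=below:$r$] (r) at (2,0) {};
\node[dot,label=right:$x$] (x) at (3,.5) {};
\node[dot,label=right:$y$] (y) at (3,-.5) {};
\draw (p)--(q)--(r)--(x) (r)--(y);
\node[dot,label=below:$p$] (P) at (6,0) {};
\node[dot,label=below:$q$] (Q) at (7,0) {};
\node[dot,label=above:$x$] (X) at (8,.5) {};
\node[dot,label=below:$y$] (Y) at (8,-.5) {};
\node[dot,label=below:$r$] (R) at (9,0) {};
\draw (P)--(Q)--(X)--(R)--(Y)--(Q) (X)--(Y);
\end{tikzpicture}
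\caption{Our notation for forks and antiforks.}\label{fig:fork}
\end{figure}

Chudnovsky, Cook and Seymour~\cite{ccs} call a graph {\em uncluttered} if it contains neither of these, and they proved a
structure theorem for uncluttered graphs, stated below as \ref{main}. They deduced that these graphs satisfy
$\chi\le 2\omega$, and Carter and Yip~\cite{carteryip} recently used the theorem to prove Hadwiger's conjecture for them.
The purpose of this paper is to give a simpler proof of \ref{main}; we know of no earlier proof other than that in~\cite{ccs}.

As in~\cite{ccs}, we first dispose of homogeneous sets and then study nondominating triangles. There are three main savings.
\begin{itemize}
\item We shrink all the maximal homogeneous sets at once, as in Gallai's decomposition~\cite{gallai}. The quotient can then
be assumed to be a line graph, and one short argument replaces section 3 of~\cite{ccs}.
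\item We extend a single nondominating triangle to a clique in which every other vertex has at most one neighbour. That
clique excludes diamonds, and together with its counterpart in the complement it excludes claws. This replaces 4.3, 4.4
and 4.6 of~\cite{ccs}, and line graphs of bipartite graphs no longer need separate treatment.
\item We do not classify the graphs that are claw-free and have claw-free complement, as is done
in~\cite{brandstadt,pouzet} and in 4.5 of~\cite{ccs}. The one fact we need about them has a one-paragraph proof.
\end{itemize}
Everything that we use is proved here, and what is borrowed is attributed where it appears.

\section{The structure theorem}

We write $\overline{G}$ for the complement of $G$, and $G[X]$ for the subgraph induced on $X$. If $\overline{G}$ is
connected, $G$ is {\em anticonnected}. Two disjoint sets of vertices are {\em complete} to each other if all edges between
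them are present, and {\em anticomplete} if none is; we use the same words for a vertex and a set not containing it.
A set $X\subseteq V(G)$ is {\em homogeneous} if each vertex outside $X$ is complete or anticomplete to $X$, and $G$ is
{\em prime} if it has no homogeneous set $X$ with $2\le |X|<|V(G)|$. {\em Twins} are two vertices that form a homogeneous set.
A vertex is {\em simplicial} if its neighbours are pairwise adjacent, and {\em antisimplicial} if its nonneighbours are
pairwise nonadjacent. Being prime and being uncluttered are both preserved by taking complements.

Following~\cite{ccs}, we call $G$ {\em candled} if for some $k\ge 1$, its vertex set can be partitioned into nonempty cliques
$Y_1,\ldots,Y_k$, nonempty stable sets $Z_1,\ldots,Z_k$, and a possibly empty set $R$, in such a way that
\begin{itemize}
\item each $Z_i$ is complete to $Y_i$, to $R$, and to every $Z_j$ with $j\ne i$; and
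\item all other pairs of parts are anticomplete.
\end{itemize}
Here is the theorem of Chudnovsky, Cook and Seymour.

\begin{thm}\label{main}
If $G$ is uncluttered, then for some $H\in\{G,\overline{G}\}$, either
\begin{itemize}
\item $H$ is disconnected; or
\item $H$ has two adjacent simplicial twins; or
\item $H$ is candled; or
\item $H$ is the line graph of a triangle-free graph.
\end{itemize}
\end{thm}

The {\em claw} is $K_{1,3}$, the {\em anticlaw} is its complement, and the {\em diamond} is $K_4$ with one edge deleted.
We will reach the last outcome of \ref{main} through the following result of Harary and Holzmann~\cite{harary}. We include
the standard argument.

\begin{thm}\label{line}
A graph $G$ that contains no claw or diamond is the line graph of a triangle-free graph.
\end{thm}
\Proof
Since there is no diamond, each edge lies in just one maximal clique. Hence a vertex in three maximal cliques would be the
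centre of a claw, and so each vertex is in at most two. Take the maximal cliques as vertices of a new graph $F$. For each
$v\in V(G)$, add an edge between the two maximal cliques containing $v$, or, if there is only one, between it and a new vertex.
Then $F$ is simple and $G$ is its line graph. Any three pairwise adjacent vertices of $G$ lie in a maximal clique, so the
corresponding edges of $F$ have a common end; thus $F$ has no triangle. This proves \ref{line}.~\bbox

\section{Shrinking homogeneous sets}

This section reduces \ref{main} to a statement about prime graphs. We need two standard facts. The first is 4.1 of~\cite{ccs}.

\begin{thm}\label{mixed}
Let $G$ be prime, and let $X$ be a proper subset of $V(G)$ that is not a clique. Then there are nonadjacent $x,x'\in X$ and a
vertex $v\notin X$ adjacent to $x$ but not to $x'$.
\end{thm}
\Proof
Let $Y$ be the vertex set of a component of $\overline{G}[X]$ with $|Y|\ge 2$. Then $X\setminus Y$ is complete to $Y$.
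If the conclusion fails, every vertex outside $X$ is complete or anticomplete to $Y$, because $\overline{G}[Y]$ is connected.
But then $Y$ is homogeneous, a contradiction. This proves \ref{mixed}.~\bbox

The second is due to Gallai~\cite{gallai}. Let $G$ be connected and anticonnected, with at least two vertices, and say a
{\em bag} is a set that is maximal among the homogeneous sets different from $V(G)$. Every vertex is in a bag, and distinct bags
$X,Y$ are disjoint. (For otherwise $X\cup Y$ is homogeneous, and so equals $V(G)$. Choose $y\in Y\setminus X$; taking complements
if necessary, $y$ is anticomplete to $X$. Then $X\setminus Y$ is anticomplete to $Y$, and $G$ is disconnected.)
It follows that any two bags are complete or anticomplete to each other.

Choose one vertex from each bag. The subgraph $Q$ they induce is the {\em quotient} of $G$, and $X_v$ denotes the bag containing
$v\in V(Q)$. Like $G$, the quotient is connected and anticonnected. It is prime, by the maximality of the bags, and $\overline{Q}$
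is the quotient of $\overline{G}$.

\begin{thm}\label{quotient}
Let $G$ be uncluttered, connected and anticonnected, with at least two vertices, and let $Q$ be its quotient. Suppose that
\begin{itemize}
\item $Q$ contains no claw or diamond;
\item $G$ is not candled; and
\item neither $G$ nor $\overline{G}$ has adjacent simplicial twins.
\end{itemize}
Then $G=Q$.
\end{thm}
\Proof
Let $A$ be the set of $v\in V(Q)$ such that $X_v$ is not stable, and $B$ the set of $v\in V(Q)$ such that $X_v$ is not a clique.
We must show that $A\cup B=\emptyset$.

\claim{1}{In $Q$, every vertex in $A$ is simplicial, and every vertex in $B$ is antisimplicial.}
Let $v\in A$, and let $x,y\in X_v$ be adjacent. If $v$ is not simplicial in $Q$, then \ref{mixed}, applied to the set of
neighbours of $v$ in $Q$, gives an induced path $p\dd q\dd v\dd r$ of $Q$. But then $p\dd q\dd\{x,y\}\dd r$ is an antifork in $G$.
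The statement for $B$ follows by taking complements. This proves (1).

\claim{2}{$V(Q)$ cannot be partitioned into a clique and a stable set.}
Suppose it can be partitioned into a clique $K$ and a stable set $\{y_1,\ldots,y_k\}$, and choose $K$ as large as possible.
Each $y_i$ has a neighbour $z_i\in K$, since $Q$ is connected. It also has a nonneighbour in $K$, and so $z_i$ is its only
neighbour, since $Q$ contains no diamond. The vertices $z_1,\ldots,z_k$ are distinct, since $Q$ is prime; and $k\ge 2$, since $Q$
is anticonnected. Hence no $z_i$ is simplicial in $Q$, and no $y_i$ is antisimplicial. By (1), each $Z_i=X_{z_i}$ is stable and
each $Y_i=X_{y_i}$ is a clique. Taking $R$ to be the union of the remaining bags, we see that $G$ is candled, a contradiction.
This proves (2).

\bigskip
By (2), no vertex of $Q$ is both simplicial and antisimplicial, and so $A\cap B=\emptyset$. Thus if $v\in A$ then $X_v$ is a clique;
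and $v$ has a neighbour in $B$, for otherwise two vertices of $X_v$ are adjacent simplicial twins of $G$, by (1).
Taking complements, every vertex in $B$ has a nonneighbour in $A$.

Suppose that $A\cup B\ne\emptyset$. Then we can choose $u\in B$, a nonneighbour $v\in A$ of $u$, and a neighbour $z\in B$ of $v$.
From now on we work in $Q$. Since $u$ is antisimplicial, it is adjacent to every neighbour of $v$. These neighbours form a clique
and there is no diamond, so $z$ is the only neighbour of $v$. Since there is no claw, $z$ and its neighbours other than $v$ form a
clique. The remaining vertices are $v$ and the nonneighbours of $z$, and they form a stable set since $z$ is antisimplicial.
This contradicts (2), and so proves \ref{quotient}.~\bbox

\section{Prime graphs}

It remains to show that if $G$ is prime and uncluttered, then one of $G,\overline{G}$ contains no claw or diamond.
A {\em triangle} is a clique with three vertices, and a clique is {\em nondominating} if some vertex outside it is anticomplete
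to it, and {\em dominating} otherwise. Thus $G$ contains an anticlaw if and only if it has a nondominating triangle.

The statement of our first lemma comes from 4.2 of~\cite{ccs}, where it is derived from a result about four-vertex paths.
We prove it directly, by looking at the vertices that separate the triangle from those anticomplete to it. (Separators of this
kind are a familiar tool; see for instance~\cite{karthick}.)

\begin{thm}\label{triangle}
Let $G$ be prime and uncluttered, and let $T$ be a nondominating triangle. Then no vertex outside $T$ has exactly two
neighbours in $T$.
\end{thm}
\Proof
Since $G$ contains no antifork, we have:

\claim{1}{If a vertex $w$ is anticomplete to a triangle, then no neighbour of $w$ has exactly two neighbours in that triangle.}
Suppose that $T=\{a,s,t\}$, and $b\notin T$ is adjacent to $s,t$ but not to $a$. Let $W\ne\emptyset$ be the set of vertices
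anticomplete to $T$, and let $U$ be the set of vertices outside $W$ with a neighbour in $W$. By (1), $b\notin U$, so $W$ is
anticomplete to both of the triangles $\{a,s,t\}$ and $\{b,s,t\}$.

\claim{2}{$U$ is complete to $\{a,b\}$.}
Let $u\in U$ be adjacent to $w\in W$. If $u$ is adjacent to both $s,t$, then it is adjacent to $a,b$ by (1). If it is adjacent to
just one of them, say $s$, then it is nonadjacent to $a,b$ by (1), and $w\dd u\dd s\dd\{a,b\}$ is a fork, which is impossible.
If it is adjacent to neither, then it is adjacent to $a$ since $u\notin W$, and hence to $b$ since $u\dd a\dd\{s,t\}\dd b$ is not an
antifork. This proves (2).

\bigskip
Let $X$ be the set of vertices outside $U\cup W$ that are complete to $U$. Since $a,b\in X$ and $W\ne\emptyset$, \ref{mixed}
provides nonadjacent $x,x'\in X$ and $v\notin X$ adjacent to $x$ but not to $x'$. Now $X$ is complete to $U$ and anticomplete to $W$,
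so $v\notin U\cup W$. Since $v\notin X$, it has a nonneighbour $u\in U$. Let $w\in W$ be adjacent to $u$; then
$v\dd x\dd u\dd\{x',w\}$ is a fork, a contradiction. This proves \ref{triangle}.~\bbox

The conclusion of the next lemma is part of 4.3 of~\cite{ccs}, which assumes in addition that $G$ is not the line graph of a
bipartite graph.

\begin{thm}\label{clique}
Let $G$ be prime and uncluttered, and let $T$ be a nondominating triangle. Then there is a clique $K\supseteq T$ such that every
vertex outside $K$ has at most one neighbour in $K$.
\end{thm}
\Proof
Say a clique is {\em tidy} if every vertex outside it with at least two neighbours in it is complete to it. By \ref{triangle},
every nondominating clique is tidy. Let $K$ be maximal among the tidy cliques that include $T$, and let $B$ be the set of vertices
complete to $K$. It suffices to show that $B=\emptyset$, so suppose not.

Since $V(G)\setminus B$ is not homogeneous, some $b\in B$ has a nonneighbour $v_1\notin B$. Then $v_1\notin K$, and $v_1$ has at most
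one neighbour in $K$. Let $L=K\cup\{b\}$, and choose $k_1\in K$ such that $v_1$ is anticomplete to $L\setminus\{k_1\}$.
Thus $L\setminus\{k_1\}$ is tidy.

Since $K\setminus\{k_1\}$ is not homogeneous, some vertex $v_2\notin K\cup B$ has a neighbour $k_2$ and a nonneighbour in
$K\setminus\{k_1\}$. Both $K$ and $L\setminus\{k_1\}$ are tidy, so $k_2$ is the only neighbour of $v_2$ in $L$. Thus
$L\setminus\{k_2\}$ is nondominating, and so it is tidy too.

Now any two vertices of $L$ lie together in one of the three tidy cliques
$$L\setminus\{b\},\quad L\setminus\{k_1\},\quad L\setminus\{k_2\},$$
and any two of these cliques share $|L|-2\ge 2$ vertices. So a vertex outside $L$ with two neighbours in $L$ is complete to one of
the three, and therefore to all of them. Hence $L$ is tidy, contrary to the maximality of $K$. This proves \ref{clique}.~\bbox

One such clique is enough to control the whole graph. (The argument for step (1) below is taken from the proof of 4.3
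in~\cite{ccs}, and edge counts like the one we use at the end also appear in that paper.)

\begin{thm}\label{anticlaw}
If $G$ is prime and uncluttered and contains an anticlaw, then $G$ contains no claw or diamond.
\end{thm}
\Proof
Let $T$ be a nondominating triangle, and let $K\supseteq T$ be as in \ref{clique}. For $k\in K$, let $A_k$ be the set of
neighbours of $k$ outside $K$; so $A_k$ is anticomplete to $K\setminus\{k\}$.

\claim{1}{Each $A_k$ is a clique.}
If not, \ref{mixed} gives nonadjacent $x,x'\in A_k$ and $v\notin A_k$ adjacent to $x$ but not to $x'$. Then $v\notin K$, so $v$ is
nonadjacent to $k$, and also to some $k'\in K\setminus\{k\}$. But then $v\dd x\dd k\dd\{x',k'\}$ is a fork. This proves (1).

\claim{2}{$G$ contains no diamond.}
Suppose that $\{a,b,s,t\}$ induces a diamond, with $a,b$ nonadjacent. The neighbours of a vertex $k\in K$ form two anticomplete
cliques $A_k$ and $K\setminus\{k\}$, and so $s,t\notin K$. Since $a,b$ are nonadjacent, we may assume that $a\notin K$.
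By \ref{triangle}, the triangles $\{a,s,t\}$ and $\{b,s,t\}$ are dominating. Since each of $a,s,t$ has at most one neighbour in $K$,
it follows that $|K|=3$ and the edges between $\{a,s,t\}$ and $K$ form a perfect matching. In particular $b\notin K$, because $b$ is
adjacent to both $s$ and $t$. The neighbour $k\in K$ of $a$ is nonadjacent to $s,t$, and so is adjacent to $b$. Thus $a,b\in A_k$,
contrary to (1). This proves (2).

\bigskip
Suppose that $G$ contains a claw, with centre $c$. Its three leaves form a nondominating triangle of $\overline{G}$. By \ref{clique}
applied to $\overline{G}$, they belong to a stable set $S$ of $G$ such that every vertex outside $S$ has at most one nonneighbour
in $S$. Let $p=|K\setminus S|$ and $q=|S\setminus K|$; then $p,q\ge 2$, since $|K\cap S|\le 1$. Between $K\setminus S$ and
$S\setminus K$ there are at most $q$ edges and at most $p$ nonedges, so $pq\le p+q$. Hence $p=q=2$, and both bounds are attained.
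Consequently we can write $K=T=\{v,t,t'\}$ and $S=\{v,s,s'\}$, where the edges between $\{t,t'\}$ and $\{s,s'\}$ are $ts$ and $t's'$.
In particular, $S$ is the set of leaves of the claw.

Let $w$ be anticomplete to $T$. Neither $c$ nor $w$ is in $K\cup S$. Since $c$ is adjacent to $v$, it is nonadjacent to $t,t'$;
and since $w$ is nonadjacent to $v$, it is adjacent to $s,s'$. If $c,w$ are adjacent then $\{c,w,s,s'\}$ induces a diamond, contrary
to (2), and otherwise $t'\dd t\dd s\dd\{c,w\}$ is a fork. This proves \ref{anticlaw}.~\bbox

The last lemma could be read off from the classification in~\cite{pouzet} or in 4.5 of~\cite{ccs}, but a direct proof is much shorter.

\begin{thm}\label{neither}
If $G$ contains no claw or anticlaw, then one of $G,\overline{G}$ contains no diamond.
\end{thm}
\Proof
Suppose that $c$ has degree three in a diamond of $G$, and $w$ has degree three in a diamond of $\overline{G}$. A diamond has two such
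vertices, so we may choose $c\ne w$; and by taking complements, we may assume that $c,w$ are nonadjacent. Partition the neighbours of
$c$ into the set $A$ of those adjacent to $w$ and the set $B$ of the others. Since there is no anticlaw, $B$ is stable. Some three
nonneighbours of $w$ span exactly one edge, and no three vertices of $B\cup\{c\}$ do so; hence there is a vertex $v\ne c,w$ adjacent to
neither $c$ nor $w$. Since there is no claw, $v$ is anticomplete to $A$, and so $A$ is stable, since there is no anticlaw. By the choice
of $c$, there is an induced path $x\dd y\dd z$ in $G[A\cup B]$, and it alternates between $A$ and $B$. If $y\in A$, then $\{y,x,z,w\}$
induces a claw. So $x,z\in A$. Then $v$ is adjacent to $y$, since $\{c,x,y,v\}$ does not induce an anticlaw; but now $\{y,x,z,v\}$
induces a claw, a contradiction. This proves \ref{neither}.~\bbox

We can now prove \ref{main}, repeated here for convenience.

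\begin{thm}\label{main2}
If $G$ is uncluttered, then for some $H\in\{G,\overline{G}\}$, either
\begin{itemize}
\item $H$ is disconnected; or
\item $H$ has two adjacent simplicial twins; or
\item $H$ is candled; or
\item $H$ is the line graph of a triangle-free graph.
\end{itemize}
\end{thm}
\Proof
If $|V(G)|\le 1$ the last outcome holds. So we may assume that $|V(G)|\ge 2$, and that the first three outcomes fail for both $G$ and
$\overline{G}$. The quotient $Q$ of $G$ is prime and uncluttered. If one of $Q,\overline{Q}$ contains an anticlaw, then that graph
contains no claw or diamond, by \ref{anticlaw}. Otherwise neither contains a claw, and by \ref{neither} one of them contains no diamond.
In both cases, replacing $G$ by its complement if necessary, we may assume that $Q$ contains no claw or diamond. Then $G=Q$ by
\ref{quotient}, and the last outcome holds by \ref{line}. This proves \ref{main2}.~\bbox

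\end{document}
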